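\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poa}{{\rm PoA}}
\newcommand{\popt}{{\rm PoA}^{\rm opt}}
\newcommand{\aopt}{a^{\rm opt}}
\newcommand{\fmc}{f^{\rm mc}}
\newcommand{\fsm}{f^{\rm sm}}

\begin{document}
\title{Utility Design for Distributed Resource Allocation:\\ Optimal Guarantees With and Without Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much welfare is lost when resources are allocated by agents whose utilities use only local information. For concave welfare functions, Paccagnan and Marden computed the price of anarchy of a family of static utilities. The best general a priori guarantee known for static utilities is $1-c/e$, with $c$ the curvature, whereas centralized algorithms reach the Poisson concavity ratio $\alpha\ge 1-c/e$. We characterize the optimal static price of anarchy for an unbounded number of agents, and show that among sublinear welfare functions it equals $\alpha$ only for multi-coverage. We construct static utilities that guarantee $\alpha/(2-\alpha)$, and so lose at most $2(1-\alpha)$, and we prove that the factor two is optimal. We then let each resource adapt its payments to its own history. For every welfare function and every number of agents, the optimal price of anarchy of such mechanisms under no-regret play is exactly the correlation gap. For nonlinear concave welfare, this value is at least $\alpha$ and strictly exceeds the optimal static guarantee.
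\end{abstract}

\section{Introduction}
\IEEEPARstart{M}{any} allocation tasks, from assigning vehicles to targets to placing data in wireless caches, must be carried out by agents that see only part of the system. In \emph{game design}, each agent receives a local utility function and optimizes it independently. The design is then judged by its price of anarchy ($\poa$), the fraction of the optimal welfare guaranteed at every equilibrium.

For welfare functions that are additive over the resources, Paccagnan, Chandan and Marden \cite{part1} reduced the search for optimal utilities to a linear program whose size grows with the number of agents. In the submodular case, Paccagnan and Marden \cite[Thm.~2]{part2} gave a formula for the $\poa$ of any non-increasing mechanism that dominates the marginal contribution. They also found numerically that optimized utilities can beat the ratio $1-c/e$ of general submodular maximization. Chandan, Paccagnan and Marden \cite{tractable} later proved that $1-c/e$ is always achievable. However, Barman, Fawzi and Ferm\'e \cite{bff} showed that a centralized algorithm achieves the \emph{Poisson concavity ratio} $\alpha(w)\ge 1-c/e$, and observed that it can exceed the optimized $\poa$. Two questions arise:
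\begin{itemize}
\item[i)] When, and by how much, do the mechanisms of \cite{part1,part2} fall short of $\alpha(w)$?
\item[ii)] Can the shortfall be removed without giving up locality?
\end{itemize}

\medskip\noindent{\bf Contributions.} We answer both questions.
\begin{enumerate}
\item For every concave welfare basis, we give an exact variational formula for the optimal $\poa$ with an unbounded number of agents, and determine when it equals $\alpha(w)$ (Theorem~\ref{thm:exact}).
\item We construct a mechanism with $\poa$ at least $\alpha(w)/(2-\alpha(w))$. Its loss is at most twice $1-\alpha(w)$, and no smaller factor is possible (Theorem~\ref{thm:two}).
\item Our main result determines the optimal $\poa$ when each resource may remember which agents have used it, and provides an optimal mechanism (Theorem~\ref{thm:adaptive}). It applies to every welfare basis and every number of agents. For nonlinear concave bases, its guarantee on the time-averaged welfare is at least $\alpha(w)$ and strictly exceeds every guarantee obtainable in \cite{part1,part2,tractable} (Corollary~\ref{cor:cases}).
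\item For concave bases, $\alpha(w)$ is already reached by an anonymous mechanism whose state is one real number per resource (Theorem~\ref{thm:scalar}).
\end{enumerate}

\medskip\noindent{\bf Organization.} Section~\ref{sec:model} sets up the model and recalls two known results. Sections~\ref{sec:static} and~\ref{sec:adaptive} treat static and adaptive mechanisms, and Section~\ref{sec:complexity} bounds the number of stages required. The proofs are in the Appendix.

\medskip\noindent{\bf Notation.} We write $[n]=\{1,\dots,n\}$, $\one_S$ for the indicator vector of $S\subseteq[n]$, and $|x|=\sum_i x_i$ for $x\in[0,1]^n$. The random variable $X_z$ is Poisson with mean $z$, and $B_{j,s}$ is binomial with $j$ trials and success probability $s$. They are independent when they appear together. The Euclidean projection on $\mc K$ is $\Pi_{\mc K}$. For a sequence $h$, we set $Dh(k)=2h(k)-h(k-1)-h(k+1)$.

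\section{Problem formulation and performance metrics}\label{sec:model}
\subsection{Problem formulation}
An instance consists of agents $N\subseteq[n]$, a set $\mc R$ of $m$ resources with values $v_r\ge0$, and action sets $\mc A_i\subseteq 2^{\mc R}$. Given an allocation $a\in\prod_i\mc A_i$, let $S_r(a)=\{i:r\in a_i\}$ and $|a|_r=|S_r(a)|$. The welfare is
\[
W(a)=\sum_{r\in\mc R}v_r\,w(|a|_r),
\]
where the \emph{welfare basis} satisfies $w(0)=0$, $w(1)=1$, and $w(j)>0$ for $j\ge1$. We fix a maximizer $\aopt$ of $W$, assume $W(\aopt)>0$, and put $V=\sum_r v_r$. Submodular problems correspond to the following assumption.

\begin{assumption}\label{ass:concave}
The basis $w$ is defined on all non-negative integers, and is non-decreasing and concave.
\end{assumption}

A concave basis given only on $[n]$ can be continued with its last slope. Under Assumption~\ref{ass:concave} we interpolate $w$ linearly between integers, denote its right derivative by $w'$, and set
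\[
\fmc(j)=w(j)-w(j-1),\qquad \sigma=\lim_{j\to\infty}w(j)/j=\inf_j\fmc(j).
\]

\subsection{A game theoretic approach}
A \emph{static mechanism} is a function $f:[n]\to\R$. It induces the utilities $U_i(a)=\sum_{r\in a_i}v_rf(|a|_r)$. Its price of anarchy $\poa(f,w,n)$ is the infimum of $W(a)/W(\aopt)$ over all instances with at most $n$ agents and all their pure Nash equilibria $a$. We write
\[
\popt(w,n)=\sup_f\poa(f,w,n),\qquad \popt(w)=\inf_n\popt(w,n).
\]
If $j_r=|a|_r$, $l_r=|\aopt|_r$ and $y_r=|S_r(a)\cap S_r(\aopt)|$, then
\begin{equation}\label{eq:dev}
\sum_{i}\big[U_i(a)-U_i(\aopt_i,a_{-i})\big]=\sum_rv_r\big[(j_r-y_r)f(j_r)-(l_r-y_r)f(j_r+1)\big].
\end{equation}
The triples $(j_r,l_r,y_r)$ lie in the set $\mc I_n$ of integer triples with $0\le j,l\le n$ and $\max(0,j+l-n)\le y\le\min(j,l)$. The values $f(0)$ and $f(n+1)$ always have coefficient zero.

\subsection{Two known results}
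Consider the inequalities
\begin{equation}\label{eq:lp}
(j-y)f(j)-(l-y)f(j+1)\le\mu w(j)-w(l)\qquad\forall(j,l,y)\in\mc I_n.
\end{equation}

\begin{theorem}[\cite{part1}, restated as Thm.~1 of \cite{part2}]\label{thm:lp}
If $f(1)\le0$, then $\poa(f,w,n)=0$. Otherwise $1/\poa(f,w,n)$ is the least $\mu$ for which a non-negative multiple of $f$ satisfies \eqref{eq:lp}. Moreover, $1/\popt(w,n)$ is the least $\mu$ for which \eqref{eq:lp} has a solution $f$.
\end{theorem}

The cited statement lists only the extreme values of $y$ for each $(j,l)$. This is equivalent, since \eqref{eq:lp} is affine in $y$.

The second result is the centralized benchmark. Under Assumption~\ref{ass:concave}, let
\begin{equation}\label{eq:alpha}
\Psi(z)=\E\,w(X_z),\qquad \alpha=\alpha(w)=\min_{l=1,2,\dots}\frac{\Psi(l)}{w(l)}.
\end{equation}
It is shown in \cite{bff} that the minimum is attained and that the ratio $\alpha$ is achievable in polynomial time (see also \cite{fahrbach}). It is also shown there that, when $\sigma=0$, achieving $\alpha+\varepsilon$ is NP-hard for every $\varepsilon>0$.

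\section{The case of static mechanisms}\label{sec:static}
In this section we keep the model of \cite{part2} and place no restriction on $f$. We first characterize $\popt(w)$ and decide when it matches $\alpha$. We then bound the distance between the two.

Let $\mc L$ be the set of integer sequences $(l_0,\dots,l_J)$ with $J\ge1$, $l_0,\dots,l_{J-1}\ge1$ and $l_J=0$. To each sequence attach the weights $\pi_0=1$ and $\pi_j=l_0\cdots l_{j-1}/j!$.

\begin{theorem}[\bf Optimal static PoA]\label{thm:exact}
Let Assumption~\ref{ass:concave} hold.
\begin{itemize}
\item[i)] We have
\begin{equation}\label{eq:exact}
\popt(w)=\inf_{(l_0,\dots,l_J)\in\mc L}\ \frac{\sum_{j=0}^J\pi_j\,w(j)}{\sum_{j=0}^J\pi_j\,w(l_j)},
\end{equation}
and a single non-increasing mechanism guarantees this value for all $n$.
\item[ii)] We have $\popt(w)\le\alpha$. Equality holds if and only if the minimum in \eqref{eq:alpha} is attained at some $l$ with
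\begin{equation}\label{eq:equality}
w(l)=l\qquad\text{and}\qquad\alpha\,\fmc(l+1)\le\sigma.
\end{equation}
\end{itemize}
\end{theorem}

The condition takes a simple form on the class of bases covered by the hardness result of \cite{bff}.

\begin{corollary}\label{cor:sublinear}
Let Assumption~\ref{ass:concave} hold with $\sigma=0$. Then $\popt(w)=\alpha(w)$ if and only if $w(j)=\min(j,l)$ for some integer $l\ge1$.
\end{corollary}

\begin{remark}
Equality for $\min(j,l)$ was known \cite{gairing,tractable}. The converse shows that the gap observed in \cite{bff} for vehicle-target assignment is present for every other sublinear basis. This includes $w(j)=j^\beta$ with $0<\beta<1$, studied in \cite{part2,bff}, where the gap is difficult to detect numerically. Formula \eqref{eq:exact} is a welfare counterpart of the telescoping solution found in \cite{taxes} for tolls in congestion games.
\end{remark}

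We now construct a mechanism that stays close to $\alpha$. Let $d$ solve the tridiagonal system
\begin{equation}\label{eq:d}
d(0)=d(n)=0,\qquad Dd(j)+\frac{d(j)}{j}=Dw(j),\quad j\in[n-1].
\end{equation}
The system is strictly diagonally dominant, so it has a unique solution, computable in $\mc O(n)$ operations. The \emph{smoothed marginal contribution} is the marginal contribution of $w-d$, that is,
\[
\fsm(j)=\fmc(j)-d(j)+d(j-1),\qquad j\in[n].
\]
For $0<p\le1$, let $w_p(j)=(1-(1-p)^j)/p$ be the vehicle-target basis of \cite{part2}.

\begin{theorem}[\bf Static mechanisms at most double the loss]\label{thm:two}
Let Assumption~\ref{ass:concave} hold.
\begin{itemize}
\item[i)] For every $n$,
\[
\poa(\fsm,w,n)\ \ge\ 1-\max_{j\in[n]}\frac{d(j)}{w(j)}\ \ge\ \frac{\alpha}{2-\alpha}.
\]
Consequently, $1-\alpha\le1-\popt(w)\le2(1-\alpha)$.
\item[ii)] The factor two is optimal, since
\[
\lim_{p\to0}\frac{1-\popt(w_p)}{1-\alpha(w_p)}=2.
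\]
\end{itemize}
\end{theorem}

\subsection{Comparison with existing results}
The general guarantee of \cite{tractable} is $1-c/e$ with $c=1-\fmc(n)$. For every sublinear basis it tends to $1-1/e$ as $n$ grows, however close $\alpha$ is to one. The bound $\alpha/(2-\alpha)$ exceeds $1-1/e$ as soon as $\alpha\ge0.775$, and tends to one with $\alpha$ at the best possible rate. For covering problems $1-c/e$ remains the better bound. The optimal mechanism satisfies both.

\section{The case of adaptive mechanisms}\label{sec:adaptive}
By Corollary~\ref{cor:sublinear}, the gap to $\alpha$ cannot in general be closed by a better choice of $f$. In this section we close it by giving memory to the resources. The agents choose allocations $a^1,a^2,\dots$ in successive stages, as they do in any learning process.

\begin{definition}\label{def:adaptive}
An \emph{adaptive mechanism} $g$ is a family of real numbers $g_i^t(S^1,\dots,S^{t-1};S)$, indexed by $t\ge1$, subsets $S^1,\dots,S^{t-1},S$ of $[n]$, and $i\in S$. It induces the stage utilities
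\[
U_i^t(a)=\sum_{r\in a_i}v_r\,g_i^t\big(S_r(a^1),\dots,S_r(a^{t-1});S_r(a)\big).
\]
\end{definition}

As in \cite{part2}, the mechanism is chosen knowing only $w$ and $n$. A resource learns nothing about the action sets or about the other resources beyond its own history. The regret of agent $i$ against $b_i\in\mc A_i$, for the utilities actually posted, is
\[
R_i(T,b_i)=\sum_{t=1}^T\big[U_i^t(b_i,a^t_{-i})-U_i^t(a^t)\big].
\]
A possibly random sequence $(a^t)$ is a \emph{no-regret play} if $\limsup_T\E R_i(T,b_i)/T\le0$ for all $i$ and $b_i$. Playing a pure Nash equilibrium of each stage game is one example. In the spirit of \cite{blum}, we set
\begin{equation}\label{eq:poag}
\poa(g,w,n)=\inf\ \liminf_{T\to\infty}\frac1T\sum_{t=1}^T\frac{\E\,W(a^t)}{W(\aopt)},
\end{equation}
where the infimum is over all instances with at most $n$ agents and all no-regret plays.

\begin{remark}
For a static mechanism, \eqref{eq:poag} equals the price of anarchy of Section~\ref{sec:model} (cf.\ \cite{smooth}). Indeed, repeating a pure Nash equilibrium is a no-regret play, and the reverse inequality follows by averaging \eqref{eq:dev} over time and applying Theorem~\ref{thm:lp}. Static and adaptive mechanisms are therefore compared in the same metric.
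\end{remark}

For $x\in[0,1]^n$, let $M(x)=\E\,w(|S|)$, where $S$ contains each $i$ independently with probability $x_i$. Let $w^+(x)$ be the maximum of $\E\,w(|Y|)$ over \emph{all} random sets $Y\subseteq[n]$ with marginals $x$. The \emph{correlation gap} \cite{agrawal}, normalized to be at most one, is
\[
\kappa=\kappa(w,n)=\inf_{x\ne0}\frac{M(x)}{w^+(x)}.
\]
Our mechanism keeps a state $x\in[0,1]^n$ at each resource and pays according to
\begin{equation}\label{eq:pay}
\gamma_i(x,S)=\int_0^1\frac{\partial M}{\partial x_i}\big(x+s(\one_S-x)\big)\,ds.
\end{equation}
At $x=0$, every $i\in S$ receives the equal share $w(|S|)/|S|$.

By linear programming duality, $w^+$ is the minimum of finitely many affine functions on $[0,1]^n$. We let $\nabla w^+(x)$ be the gradient of one that is active at $x$, and let $L>0$ bound the absolute value of all entries of $\kappa\nabla w^+(x)-\gamma(x,S)$. Under Assumption~\ref{ass:concave} we have $w^+(x)=w(|x|)$, as shown in the proof of Corollary~\ref{cor:cases}. In that case every entry of $\nabla w^+(x)$ can be taken equal to $w'(|x|)$, and $L=1$ because $w'$ and $\gamma_i$ take values in $[0,1]$.

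\begin{algorithm}[h]
\caption{The mechanism $g^\star$, run separately by each resource $r$}\label{alg:main}
\begin{algorithmic}[1]
\State $x^1\gets0$
\For{$t=1,2,\dots$}
\State Post the rule that pays $v_r\gamma_i(x^t,S)$ to agent $i$ when the set of users is $S\ni i$
\State Observe $S^t=S_r(a^t)$
\State $x^{t+1}\gets\Pi_{[0,1]^n}\big(x^t+[\kappa\nabla w^+(x^t)-\gamma(x^t,S^t)]/(L\sqrt t)\big)$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}[\bf Optimal adaptive PoA]\label{thm:adaptive}
Let $w$ be any welfare basis and $n\ge1$.
\begin{itemize}
\item[i)] Under $g^\star$, every stage game is a potential game, and so has a pure Nash equilibrium. For every instance and every sequence of allocations,
\begin{equation}\label{eq:finiteT}
\frac1T\sum_{t=1}^TW(a^t)\ \ge\ \kappa\,W(\aopt)-\frac1T\sum_iR_i(T,\aopt_i)-\frac{3nLV}{2\sqrt T}.
\end{equation}
\item[ii)] Every adaptive mechanism satisfies $\poa(g,w,n)\le\kappa$.
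\end{itemize}
Hence $g^\star$ is optimal, and $\poa(g^\star,w,n)=\kappa(w,n)$.
\end{theorem}

We next evaluate $\kappa$ on the three classes of problems studied in \cite{part2}.

\begin{corollary}[\bf Submodular, covering and supermodular problems]\label{cor:cases}
\leavevmode
\begin{itemize}
\item[i)] Under Assumption~\ref{ass:concave},
\begin{equation}\label{eq:binom}
\kappa(w,n)=\min_{l\in[n]}\frac{\E\,w(B_{n,l/n})}{w(l)}\ \ge\ \alpha(w),
\end{equation}
and $\kappa(w,n)\to\alpha(w)$ as $n\to\infty$. Unless $w$ is linear on $\{0,\dots,n\}$, we have $\kappa(w,n)>\popt(w,n)$.
\item[ii)] We have $\kappa(w_p,n)=(1-(1-p/n)^n)/p$. For covering problems ($p=1$), this is $1-(1-1/n)^n$.
\item[iii)] If $w$ is convex on $\{0,\dots,n\}$, then $\kappa(w,n)=n/w(n)$.
\end{itemize}
\end{corollary}

The value in iii) is already achieved by the equal share mechanism \cite[Thm.~4]{part2}. Thus memory improves the guarantee for every nonlinear concave basis, and for no convex one.

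Algorithm~\ref{alg:main} uses the identities of the agents. To reach $\alpha$, it is enough to count them. For $z\ge0$ and $j\ge1$, let
\begin{equation}\label{eq:fz}
f_z(j)=\int_0^1\E\,\fmc\big(1+B_{j-1,s}+X_{(1-s)z}\big)\,ds.
\end{equation}

\begin{theorem}[\bf One number per resource]\label{thm:scalar}
Let Assumption~\ref{ass:concave} hold. Use the utilities $U_i^t(a)=\sum_{r\in a_i}v_rf_{z_r^t}(|a|_r)$, where $z_r^1=0$ and
\[
z_r^{t+1}=\Pi_{[0,n]}\Big(z_r^t+\frac{n}{\sqrt t}\big[\alpha\,w'(z_r^t)-f_{z_r^t}(|a^t|_r+1)\big]\Big).
\]
Then every stage game is a congestion game, and \eqref{eq:finiteT} holds with $\kappa$ replaced by $\alpha$ and $L=1$. In particular, the price of anarchy is at least $\alpha$.
\end{theorem}

\subsection{Comparison with existing results}
The closest earlier work is that of Paccagnan and Gairing \cite{pg}, who designed taxes matching the optimal approximation ratio in congestion games. The family \eqref{eq:fz} is the welfare analogue of their parametrized taxes, and solves the Stein--Chen equation \cite{chen}. In \cite{pg} the parameters come from a convex program over the whole instance. Here each resource finds its parameter from its own load, and the guarantee does not require the parameters to converge.

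The ratio $\kappa$ is also what a centralized algorithm obtains by solving a relaxation and rounding independently, and the inequality $\kappa\ge\alpha$ appears in \cite{husic}. What Theorem~\ref{thm:adaptive} adds is that $\kappa$ is exactly the best guarantee of a local mechanism under arbitrary no-regret play.

Our construction combines classical tools. Formula \eqref{eq:pay} is the diagonal formula of Owen \cite{owen} and of Aumann and Shapley \cite{aumann}, started from a moving base point. The update is online gradient ascent \cite{zinkevich}, used in the manner of Blackwell's approachability \cite{blackwell}. State variables were used in utility design in \cite{mw}, and the learning of taxes in nonatomic games is studied in \cite{cui}. The recent work \cite{singh} extends static design in another direction, to incomplete information networks.

\subsection{Application: the vehicle-target assignment problem}
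Each vehicle assigned to a target acquires it with probability $p$, which leads to the basis $w_p$. Table~\ref{tab} lists the guarantees for ten vehicles. As $p\to0$ with an unbounded fleet, the best static mechanism loses $p+o(p)$ by Theorem~\ref{thm:two}, while both adaptive mechanisms lose $p/2+o(p)$.

\begin{table}[h]
\centering
\caption{Guarantees for $w_p$ with $n=10$. The values of $1-c/e$ and $\popt(w_p,n)$ are those computed in \cite{part2}.}\label{tab}
\begin{tabular}{c|cccc}
$p$ & $1-c/e$ & $\popt(w_p,n)$ & $\alpha(w_p)$ & $\poa(g^\star,w_p,n)$\\\hline
0.2 & 0.681 & 0.886 & 0.906 & 0.915\\
0.5 & 0.633 & 0.777 & 0.787 & 0.803\\
0.8 & 0.632 & 0.688 & 0.688 & 0.707\\
1.0 & 0.632 & 0.632 & 0.632 & 0.651
\end{tabular}
\end{table}

\section{Complexity of reaching the guarantees}\label{sec:complexity}
The polynomial convergence bound in \cite{part2} requires matroid action sets. No such structure is needed here, since \eqref{eq:finiteT} does not involve equilibria.

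\begin{proposition}\label{prop:time}
Let Assumption~\ref{ass:concave} hold, let $|\mc A_i|\le A$ for all $i$, and let every resource belong to some action. Suppose the resources run Algorithm~\ref{alg:main} and the agents independently run exponential weights with horizon $T$. Then
\[
\frac1T\sum_{t=1}^T\E\,W(a^t)\ \ge\ \Big(\kappa-\frac{nm}{\sqrt T}\Big[\frac32+\sqrt{\tfrac12\ln A}\,\Big]\Big)W(\aopt).
\]
\end{proposition}

Thus $\mc O(n^2m^2(1+\ln A)/\varepsilon^2)$ stages give the ratio $\kappa-\varepsilon$ in expectation, both on average and for the best allocation visited. The integrand in \eqref{eq:pay} is a polynomial in $s$, obtained by convolving $n-1$ Bernoulli laws. Each stage therefore takes a number of arithmetic operations polynomial in $n$, $m$ and $A$.

\section{Conclusions and Remarks}
For submodular problems, optimal static utilities lose between one and two times $1-\alpha$, and both constants are sharp. Local memory removes the excess loss, and the optimal guarantee becomes the correlation gap for every welfare basis.

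The adaptive guarantees concern the time average and the best allocation visited. We do not claim that the allocations converge, and we leave open whether a local mechanism can secure $\kappa$ at a limit allocation. The best lower bound on $\popt(w)$ as a function of $\alpha$ also remains open when $\alpha$ is not close to one.

\appendices
\section{Three lemmas}

\begin{lemma}[\cite{zinkevich}; in this form, Thm.~3.1 of \cite{hazan}]\label{lem:ogd}
Let $\mc K$ be a compact convex set of diameter $\Delta$, and let $\phi_1,\dots,\phi_T$ be concave on $\mc K$. Suppose $x^1\in\mc K$ and $x^{t+1}=\Pi_{\mc K}(x^t+\frac{\Delta}{\Gamma\sqrt t}h^t)$, where $h^t$ is a supergradient of $\phi_t$ at $x^t$ with $\|h^t\|_2\le\Gamma$. Then $\sum_t[\phi_t(x)-\phi_t(x^t)]\le\frac32\Delta\Gamma\sqrt T$ for all $x\in\mc K$.
\end{lemma}
The bound holds for every sequence of functions, so $\phi_t$ may depend on $x^t$.

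\begin{lemma}\label{lem:stein}
Under Assumption~\ref{ass:concave}, $\Psi$ is concave and non-decreasing, and $\Psi(z)\ge\alpha w(z)$ for all real $z\ge0$. The function $f_z$ is non-increasing, takes values in $[\sigma,1]$, and satisfies
\begin{equation}\label{eq:stein}
jf_z(j)-zf_z(j+1)=w(j)-\Psi(z),\qquad j\ge0.
\end{equation}
\end{lemma}
\begin{proof}
We have $\Psi'(z)=\E\fmc(X_z+1)\ge0$ and $\Psi''(z)=-\E\,Dw(X_z+1)\le0$. The inequality $\Psi\ge\alpha w$ holds at the integers, and extends to all $z$ because $w$ is affine between them. The monotonicity and range of $f_z$ follow from those of $\fmc$. Finally,
\[
\frac{d}{ds}\E\,w(B_{j,s}+X_{(1-s)z})=j\,\E\fmc(1+B_{j-1,s}+X_{(1-s)z})-z\,\E\fmc(1+B_{j,s}+X_{(1-s)z}),
\]
where the first term is absent for $j=0$. Integrating over $s\in[0,1]$ gives \eqref{eq:stein}.
\end{proof}

\begin{lemma}\label{lem:kernel}
Fix an integer $l\ge1$. Let $X=X_l$, $P_k=\Pr(X=k)$, and $K(k)=\E(X-k)_+-(l-k)_+$ for $k\ge1$.
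\begin{itemize}
\item[i)] Let $h(0)=0$, and let $h$ be finitely supported, or concave with polynomial growth. Then $h(l)-\E\,h(X)=\sum_{k\ge1}K(k)Dh(k)$.
\item[ii)] $0\le K(k)\le kP_k$ for all $k\ge1$.
\item[iii)] Under Assumption~\ref{ass:concave}, $\sum_{k\ge1}K(k)w(k)/k\ge\Psi(l)/2$.
\end{itemize}
\end{lemma}
\begin{proof}
{\bf i)} Substitute the expansion $h(j)=jh(1)-\sum_{k\ge1}Dh(k)(j-k)_+$ and use $\E X=l$. The sum and the expectation commute, since the sum is finite or has non-negative terms.

{\bf ii)} We use $jP_j=lP_{j-1}$. For $k\ge l$,
\[
K(k)=\E(X-k)_+=l\Pr(X\ge k)-k\Pr(X\ge k+1)\le kP_k.
\]
For $k\le l$,
\[
K(k)=\E(k-X)_+=k\Pr(X\le k)-l\Pr(X\le k-1)\le kP_k.
\]

{\bf iii)} Put $\delta_k=K(k)/k-P_k/2$. We must show that $\sum_{k\ge1}\delta_kw(k)\ge0$, and we first establish three facts.

\emph{(a) $\sum_{k\ge1}k\delta_k=0$.} Part i) with $h(j)=-j(j-1)/2$, for which $Dh=1$, gives $\sum_kK(k)=l/2$. This equals $\sum_kkP_k/2$.

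\emph{(b) $\sum_{k\ge1}\delta_k>0$.} Let $H_j$ be the $j$-th harmonic number. Part i) with $h(j)=-jH_j$, for which $Dh(k)=1/k$, gives
\[
\sum_{k\ge1}\frac{K(k)}{k}=l\,(\E H_{X+1}-H_l)=1-e^{-l}+l\,(\E H_X-H_l).
\]
Let $\gamma_0$ be the Euler--Mascheroni constant and $E_1$ the exponential integral. From $H_j=\int_0^1(1-(1-s)^j)\,ds/s$ we obtain
\[
\E H_X=\int_0^1\frac{1-e^{-ls}}{s}\,ds=\gamma_0+\ln l+E_1(l).
\]
We use the standard bounds $H_l<\gamma_0+\ln l+1/(2l)$ and $E_1(l)>e^{-l}/(l+1)$; see \cite[Chs.~5, 6]{as}. They give $l(\E H_X-H_l)>-1/2+e^{-l}/2$. Hence $\sum_kK(k)/k>(1-e^{-l})/2=\sum_{k\ge1}P_k/2$.

\emph{(c) The set $\{k\ge1:\delta_k\ge0\}$ is a non-empty finite interval $\{k_1,\dots,k_2\}$.} The two expressions for $K$ as an expectation in ii) give
\[
\frac{K(k)}{kP_k}=\sum_{i=1}^{k}\frac{i\,(k-1)!}{(k-i)!\;l^i}\quad(k\le l),\qquad
\frac{K(k)}{kP_k}=\frac1k\sum_{i\ge1}\frac{i\,l^i}{(k+1)\cdots(k+i)}\quad(k\ge l).
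\]
The first expression increases with $k$, and the second decreases to zero. The set where the ratio is at least $1/2$ is thus a finite interval, and it is non-empty by (b).

Now let $k\mapsto c_0+c_1k$ be the affine function that agrees with $w$ at $k_1-1$ and at $k_2$. By concavity, it is at most $w$ between these points and at least $w$ elsewhere. In particular $c_0\ge w(0)=0$. By (c), $\delta_k\,(w(k)-c_0-c_1k)\ge0$ for every $k\ge1$. Therefore, by (a) and (b),
\[
\sum_k\delta_kw(k)\ge c_0\sum_k\delta_k+c_1\sum_kk\delta_k\ge0.\qedhere
\]
\end{proof}

\section{Proofs for static mechanisms}
\subsection*{Proof of Theorem~\ref{thm:exact}}
\begin{proof}
We work with the constraints of \eqref{eq:lp} that have $y=0$:
\begin{equation}\label{eq:star}
jf(j)-lf(j+1)\le\mu w(j)-w(l)\qquad\forall\,j,l\ge0.
\end{equation}
A non-increasing solution of \eqref{eq:star} solves \eqref{eq:lp} for every $n$, because the additional term $-y(f(j)-f(j+1))$ is non-positive.

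{\bf i)} Let $\rho$ be the right hand side of \eqref{eq:exact}. We proceed in three steps.

\emph{Step 1: $\popt(w)\le\rho$.} Fix a sequence in $\mc L$ and $n\ge\max_j(j+l_j)$. Let $f$ solve \eqref{eq:lp} with $\mu=1/\popt(w,n)$. Multiply the constraint $(j,l_j,0)$ by $\pi_j$ and sum over $j=0,\dots,J$. Since $\pi_jl_j=(j+1)\pi_{j+1}$ for $j<J$ and $l_J=0$, the left hand sides telescope to zero. Thus
\begin{equation}\label{eq:sum}
\sum_{j=0}^J\pi_j\big[\mu w(j)-w(l_j)\big]\ge0,
\end{equation}
which proves the claim. By concavity, $j\fmc(j)\le w(j)$ and $w(l)\le w(j)+l\fmc(j+1)$. So $\fmc$ solves \eqref{eq:star} with $\mu=2$, and the same summation gives $\rho\ge1/2$.

\emph{Step 2: \eqref{eq:star} is solvable with $\mu=1/\rho$.} For this $\mu$, \eqref{eq:sum} holds for all sequences in $\mc L$. For $j\ge1$, define
\[
\tilde f(j)=\frac1j\,\inf\sum_{i=j}^J\frac{\pi_i}{\pi_j}\big[\mu w(i)-w(l_i)\big],
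\]
with the infimum over sequences in $\mc L$ having $J\ge j$. The sum depends only on $(l_j,\dots,l_J)$. Applying \eqref{eq:sum} with $l_0=\dots=l_{j-1}=1$ bounds it from below, so $\tilde f(j)$ is finite.

Let $j\ge1$. Taking $J=j$ gives $j\tilde f(j)\le\mu w(j)$. Restricting to $l_j=l\ge1$ gives $j\tilde f(j)\le\mu w(j)-w(l)+l\tilde f(j+1)$. Finally, \eqref{eq:sum} for the sequences with $l_0=l$ gives $l\tilde f(1)\ge w(l)$, which is the constraint for $j=0$. Hence $\tilde f$ solves \eqref{eq:star}.

\emph{Step 3: the solution can be made non-increasing.} Put $f(j)=\sup_{i\ge j}\tilde f(i)$, which is finite as $\tilde f(i)\le\mu w(i)/i\le\mu$. Fix $j$ and $l$. If $j=0$ or $f(j)=\tilde f(j)$, then $f$ inherits the constraint $(j,l)$ from $\tilde f$, since $f(j+1)\ge\tilde f(j+1)$.

Otherwise $\xi:=f(j)=f(j+1)>\tilde f(j)$. Let $h$ be the largest index in $[j-1]$ with $\tilde f(h)\ge\xi$, and let $h=0$ if there is none. In both cases $\tilde f(h+1)<\xi$. For $i>j$, consider the inequality
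\[
k\tilde f(i)-l\xi\le\mu w(k)-w(l).
\]
At $k=i$ it follows from the constraint $(i,l)$ for $\tilde f$, because $\tilde f(i+1)\le\xi$. At $k=h$ it follows from the constraint $(h,l)$, because $h\tilde f(i)\le h\tilde f(h)$ and $\tilde f(h+1)<\xi$. The left side is affine in $k$ and the right side is concave, so the inequality also holds at $k=j$. Taking the supremum over $i>j$ gives $j\xi-l\xi\le\mu w(j)-w(l)$, as required.

By Theorem~\ref{thm:lp}, $\poa(f,w,n)\ge\rho$ for all $n$. Together with Step 1, this proves i).

{\bf ii)} Let $f$ and $\mu=1/\popt(w)$ be as above. Letting $l\to\infty$ in \eqref{eq:star} shows that $f\ge0$, so $f$ is bounded. For every $l\ge1$ we then have $\E[X_lf(X_l)-lf(X_l+1)]=0$. Evaluating \eqref{eq:star} at $j=X_l$ and taking expectations gives $\mu\Psi(l)\ge w(l)$. Hence $\popt(w)\le\alpha$.

Suppose equality holds, and let $l$ attain the minimum in \eqref{eq:alpha}. Both sides of \eqref{eq:star} then have mean zero at $j=X_l$. As $X_l$ has full support, the constraint $(j,l)$ is tight for every $j\ge0$. For $j=0$ this says $lf(1)=w(l)$. The constraint $(0,1)$ gives $f(1)\ge1$, and $w(l)\le l$, so $w(l)=l$. Next, subtract the tight constraint $(j,l)$ from the constraint $(j,l+1)$, and use the constraint $(j+1,0)$. This yields
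\[
\fmc(l+1)\le f(j+1)\le\frac{w(j+1)}{\alpha\,(j+1)}.
\]
Letting $j\to\infty$ gives \eqref{eq:equality}.

Conversely, let a minimizer $l$ satisfy \eqref{eq:equality}, and put $f=f_l/\alpha$ with $f_l$ as in \eqref{eq:fz}. By Lemma~\ref{lem:stein}, $f$ is non-increasing and
\[
jf(j)-lf(j+1)=w(j)/\alpha-w(l),\qquad j\ge0.
\]
In particular $f(1)=w(l)/l=1$. Hence
\[
\fmc(l+1)\le\sigma/\alpha\le f(j+1)\le1=\fmc(l)\qquad\forall j\ge0.
\]
By concavity, $l$ therefore maximizes $k\mapsto w(k)-kf(j+1)$. So \eqref{eq:star} holds for all pairs $(j,k)$ with $\mu=1/\alpha$, and $\popt(w)\ge\alpha$.
\end{proof}

\subsection*{Proof of Corollary~\ref{cor:sublinear}}
\begin{proof}
For $\sigma=0$, condition \eqref{eq:equality} reads $w(l+1)=w(l)=l$, that is, $w(j)=\min(j,l)$. It remains to check that $l$ attains the minimum in \eqref{eq:alpha} for this basis. The ratio $\Psi(k)/w(k)$ equals $\Psi(k)/k$ for $k\le l$, and equals $\Psi(k)/l$ for $k\ge l$. By Lemma~\ref{lem:stein} and $\Psi(0)=0$, the former is non-increasing and the latter is non-decreasing.
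\end{proof}

\subsection*{Proof of Theorem~\ref{thm:two}}
\begin{proof}
{\bf i)} We have $d\ge0$, since at a negative minimum the left side of \eqref{eq:d} would be negative, while $Dw\ge0$. Extend $d$ by zero beyond $n$. Then
\begin{equation}\label{eq:dineq}
Dw(k)\ge Dd(k)+d(k)/k\qquad\forall k\ge1,
\end{equation}
because equality holds for $k<n$ and the right side is non-positive for $k\ge n$. Let $\theta=\max_{j\in[n]}d(j)/w(j)$, so that $d\le\theta w$ everywhere.

We first bound $\theta$. Apply Lemma~\ref{lem:kernel} at an index $l\in[n]$ with $d(l)=\theta w(l)$:
\begin{align*}
w(l)-\Psi(l)=\sum_{k\ge1}K(k)Dw(k)
&\ge d(l)-\sum_{k\ge1}\Big(P_k-\frac{K(k)}{k}\Big)d(k)\\
&\ge\theta\Big[w(l)-\sum_{k\ge1}\Big(P_k-\frac{K(k)}{k}\Big)w(k)\Big]\\
&\ge\theta\big[w(l)-\Psi(l)/2\big].
\end{align*}
The first inequality uses \eqref{eq:dineq}, $K\ge0$, and part i) of the lemma with $h=d$. The second uses part ii), and the third uses part iii). With $\alpha_l=\Psi(l)/w(l)\in[\alpha,1]$, we conclude that
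\[
1-\theta\ge1-\frac{1-\alpha_l}{1-\alpha_l/2}=\frac{\alpha_l}{2-\alpha_l}\ge\frac{\alpha}{2-\alpha}>0.
\]

We now bound the price of anarchy. Write $f=\fsm$ and $u=w-d$, and set $f(n+1)=f(n)$, which does not affect \eqref{eq:lp}. By \eqref{eq:d}, $f(j)-f(j+1)=d(j)/j\ge0$ for $j\in[n]$. The increments of $u$ on $\{0,\dots,n\}$ are given by $f$, so $u(l)-u(j)\le(l-j)f(j+1)$ for all $0\le j,l\le n$. For every $(j,l,y)\in\mc I_n$, it follows that
\begin{align*}
(j-y)f(j)-(l-y)f(j+1)&=(j-l)f(j+1)+(j-y)\big(f(j)-f(j+1)\big)\\
&\le u(j)-u(l)+d(j)\ \le\ w(j)-(1-\theta)w(l).
\end{align*}
Thus $f/(1-\theta)$ solves \eqref{eq:lp} with $\mu=1/(1-\theta)$, and $\poa(f,w,n)\ge1-\theta$. The last claim of i) follows from Theorem~\ref{thm:exact} and $1-\alpha/(2-\alpha)\le2(1-\alpha)$.

{\bf ii)} For $w=w_p$ we have $\Psi(l)=(1-e^{-pl})/p$, and hence
\[
\frac{\Psi(l)}{w_p(l)}=\frac{1-e^{-p}}{p}\cdot\frac{\sum_{i=0}^{l-1}e^{-pi}}{\sum_{i=0}^{l-1}(1-p)^i}.
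\]
The minimum is at $l=1$, so $\alpha(w_p)=(1-e^{-p})/p=1-p/2+\mc O(p^2)$, as in \cite{bff}.

Let $f$ be the bounded solution of \eqref{eq:star} with $\mu=1/\popt(w_p)$ constructed in the proof of Theorem~\ref{thm:exact}. Fix $0<q<1$. Averaging \eqref{eq:star} over $l=B_{j,q}$ gives
\[
jf(j)-qjf(j+1)\le\mu\,\frac{1-(1-p)^j}{p}-\frac{1-(1-pq)^j}{p}.
\]
Multiply by $q^j/j$ and sum over $j\ge1$. The left side telescopes to $qf(1)\ge q$. With $\zeta=pq/(1-q)$, the right side sums to $[\mu\ln(1+\zeta)-\ln(1+q\zeta)]/p$. Therefore, as $p\to0$ with $q$ fixed,
\[
\popt(w_p)\le\frac{\ln(1+\zeta)}{(1-q)\zeta+\ln(1+q\zeta)}=1-\frac{q(1+q)}{2}\,p+\mc O(p^2).
\]
The lower limit of the ratio in ii) is thus at least $q(1+q)$ for every $q<1$, and so at least two. By i), the ratio never exceeds two.
\end{proof}

\section{Proofs for adaptive mechanisms}
\subsection*{Proof of Theorem~\ref{thm:adaptive}}
\begin{proof}
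{\bf i)} Since $M$ is multilinear, $\partial M/\partial x_i$ does not depend on the $i$-th coordinate. Hence $\gamma_i(x,S)$ depends on $S$ only through $S\setminus\{i\}$. Multilinearity also gives $\gamma_i(x,S)=\Phi_x(S\cup\{i\})-\Phi_x(S\setminus\{i\})$, where
\[
\Phi_x(S)=\int_0^1\big[M(x+s(\one_S-x))-M(x)\big]\frac{ds}{s}.
\]
Let $x_r^t$ be the state of resource $r$. Then $U_i^t(a)$ differs from $\sum_rv_r\Phi_{x_r^t}(S_r(a))$ by a term that does not depend on $a_i$. The latter sum is therefore a potential of the stage game.

Fix a resource $r$, and abbreviate $x^t=x_r^t$, $S^t=S_r(a^t)$, $O=S_r(\aopt)$ and $\gamma^t=\gamma(x^t,S^t)$. The fundamental theorem of calculus gives
\[
\langle\gamma^t,\one_{S^t}-x^t\rangle=w(|S^t|)-M(x^t).
\]
Define the concave functions $\phi_t(x)=\kappa w^+(x)-\langle\gamma^t,x\rangle$. As $M\ge\kappa w^+$,
\[
w(|S^t|)\ge\phi_t(x^t)+\langle\gamma^t,\one_{S^t}\rangle.
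\]
Algorithm~\ref{alg:main} is the iteration of Lemma~\ref{lem:ogd} for these functions, with $\Delta=\sqrt n$ and $\Gamma=L\sqrt n$. We apply the lemma at $x=\one_O$, where $w^+(\one_O)=w(|O|)$, and obtain
\begin{equation}\label{eq:oneres}
\sum_{t=1}^Tw(|S^t|)\ge T\kappa\,w(|O|)+\sum_{t=1}^T\langle\gamma^t,\one_{S^t}-\one_O\rangle-\tfrac32nL\sqrt T.
\end{equation}
A unilateral deviation by agent $i$ leaves $S_r(a^t)\setminus\{i\}$, and hence $\gamma_i$, unchanged. Therefore
\[
\sum_i\big[U_i^t(a^t)-U_i^t(\aopt_i,a^t_{-i})\big]=\sum_rv_r\big\langle\gamma(x_r^t,S_r(a^t)),\ \one_{S_r(a^t)}-\one_{S_r(\aopt)}\big\rangle.
\]
Multiplying \eqref{eq:oneres} by $v_r/T$ and summing over $r$ proves \eqref{eq:finiteT}. Taking expectations and letting $T\to\infty$ gives $\poa(g^\star,w,n)\ge\kappa$.

{\bf ii)} Let $Y\subseteq[n]$ be a random set with rational probabilities and marginals $x\ne0$. For a suitable $m$, we can list sets $(Y_r)_{r\in\mathbb Z_m}$ so that $Y_r$ has the law of $Y$ when $r$ is uniform. Consider the instance with $N=[n]$, $\mc R=\mathbb Z_m$ and $v_r=1$, in which the actions of agent $i$ are the cyclic shifts of $\{r:i\in Y_r\}$. Every action of agent $i$ has $mx_i$ elements. The unshifted allocation shows that $W(\aopt)\ge m\,\E\,w(|Y|)$.

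Let every agent pick a uniformly random shift, independently across agents and stages. For each $r$, the sets $S_r(a^1),S_r(a^2),\dots$ are then independent, and each contains every $i$ independently with probability $x_i$. Hence $\E\,W(a^t)=mM(x)$. Moreover, for any adaptive mechanism $g$, the number
\[
\bar g_i^t=\E\,g_i^t\big(S_r(a^1),\dots,S_r(a^{t-1});S_r(a^t)\cup\{i\}\big)
\]
does not depend on $r$. Thus $\E\,U_i^t(b_i,a_{-i}^t)=mx_i\bar g_i^t$ for every $b_i\in\mc A_i$. Since $a_i^t$ is independent of the past and of $a_{-i}^t$, the expectation $\E\,U_i^t(a^t)$ has the same value.

All expected regrets therefore vanish, and $\poa(g,w,n)\le M(x)/\E\,w(|Y|)$. This ratio is continuous in the law of $Y$, so the bound extends to irrational probabilities. Choosing $Y$ to attain $w^+(x)$ and taking the infimum over $x\ne0$ completes the proof.
\end{proof}

\subsection*{Proof of Corollary~\ref{cor:cases}}
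\begin{proof}
{\bf i)} Jensen's inequality gives $w^+(x)\le w(|x|)$. For every integer $k$, the polytope $\{x\in[0,1]^n:k\le|x|\le k+1\}$ has integral vertices, and $w(|x|)$ is affine on it. Writing $x$ as a convex combination of these vertices shows that $w^+(x)=w(|x|)$. Let $\kappa'$ be the minimum in \eqref{eq:binom}. Taking all $x_i=l/n$ shows that $\kappa\le\kappa'$.

For the reverse inequality we use a theorem of Hoeffding \cite[Thm.~3]{hoeffding}: among sums of $n$ independent Bernoulli variables with a given mean, the binomial minimizes the expectation of any concave function. Thus $M(x)\ge b(|x|)$, where $b(z)=\E\,w(B_{n,z/n})$. The function $b$ is concave, being a Bernstein polynomial with concave coefficients. It satisfies $b\ge\kappa'w$ at the integers, and hence on all of $[0,n]$. So $\kappa\ge\kappa'$.

Hoeffding's theorem also shows that $\E\,w(B_{n,l/n})$ is non-increasing in $n\ge l$. Its limit is $\Psi(l)$, since $B_{n,l/n}$ converges in law to $X_l$ with bounded second moments. This gives $\kappa(w,n)\ge\alpha$ and $\kappa(w,n)\to\alpha$.

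Now let $w$ be nonlinear on $\{0,\dots,n\}$. Then $n\ge2$ and $w(j)\le j$, with strict inequality at $j=n$. The ratio in \eqref{eq:binom} is thus less than one at $l=1$, and it equals one at $l=n$. So the minimum is attained at some $l\in[n-1]$. Suppose, for a contradiction, that $\popt(w,n)\ge\kappa$. Then some $f$ solves \eqref{eq:lp} with $\mu=1/\kappa$.

Let $O$ be a uniformly random $l$-subset of $[n]$. Independently, let $S$ contain each $i$ independently with probability $l/n$. Evaluate \eqref{eq:lp} at $(|S|,l,|S\cap O|)$. The right side has mean zero by the choice of $l$. The left side equals
\[
\sum_{i\in[n]}(\one_S-\one_O)_i\;f(|S\cup\{i\}|).
\]
It also has mean zero, because $(\one_S-\one_O)_i$ is centered and independent of $S\cup\{i\}$. Every triple of $\mc I_n$ with this $l$ occurs with positive probability, so all the corresponding constraints are tight.

For $j\in[n-1]$ we have $\max(0,j+l-n)<\min(j,l)$. Two values of $y$ are thus admissible, and tightness forces $f(j)=f(j+1)$. Hence $f$ is constant, and $(j-l)f(1)=\mu w(j)-w(l)$ for $j=0,\dots,n$. This makes $w$ linear, a contradiction.

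{\bf ii)} Let $\tau=(1-p/n)^n$. Bernoulli's inequality gives $\tau\ge1-p$ and $(1-pl/n)^n\le\tau^l$ for $l\in[n]$. Hence
\[
\E\,w_p(B_{n,l/n})=\frac{1-(1-pl/n)^n}{p}\ge\frac{1-\tau}{p}\sum_{i=0}^{l-1}\tau^i\ge\frac{1-\tau}{p}\,w_p(l),
\]
with equality at $l=1$.

{\bf iii)} Convexity gives $j\le w(j)\le jw(n)/n$ for $0\le j\le n$. So $M(x)\ge|x|$ and $w^+(x)\le|x|w(n)/n$, whence $\kappa\ge n/w(n)$. If all $x_i=\varepsilon$, then $M(x)=n\varepsilon+\mc O(\varepsilon^2)$ and $w^+(x)\ge\varepsilon w(n)$. Letting $\varepsilon\to0$ gives the reverse inequality.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:scalar}}
\begin{proof}
The stage utilities are those of a congestion game by definition. Fix $r$, and write $z^t=z_r^t$, $f^t=f_{z^t}$, $j_t=|a^t|_r$, $l=|\aopt|_r$ and $y_t=|S_r(a^t)\cap S_r(\aopt)|$. Let $\phi_t(z)=\alpha w(z)-zf^t(j_t+1)$. By Lemma~\ref{lem:stein},
\[
w(j_t)=\Psi(z^t)-z^tf^t(j_t+1)+j_tf^t(j_t)\ge\phi_t(z^t)+j_tf^t(j_t).
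\]
The update is the iteration of Lemma~\ref{lem:ogd} with $\Delta=n$ and $\Gamma=1$. Applying the lemma at $z=l$ gives
\[
\sum_{t=1}^Tw(j_t)\ge T\alpha\,w(l)+\sum_{t=1}^T\big[j_tf^t(j_t)-lf^t(j_t+1)\big]-\tfrac32n\sqrt T.
\]
Since $f^t$ is non-increasing, each bracket is at least $(j_t-y_t)f^t(j_t)-(l-y_t)f^t(j_t+1)$. Multiply by $v_r/T$ and sum over $r$. The claim follows from \eqref{eq:dev}, which remains valid when $f$ depends on the resource.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:time}}
\begin{proof}
Under Assumption~\ref{ass:concave}, $\gamma_i\in[0,1]$, so all stage utilities lie in $[0,V]$. Exponential weights then ensures $\E R_i(T,b_i)\le V\sqrt{(T/2)\ln A}$, even when the utilities depend on past play \cite[Thm.~2.2 and Ch.~4]{cbl}. Every resource belongs to some action, so $v_r\le W(\aopt)$ and $V\le mW(\aopt)$. Insert these bounds in \eqref{eq:finiteT} with $L=1$.
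\end{proof}

\end{document}
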